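\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\tr{\mathop{\rm tr}\nolimits}
\newcommand\Tr{\mathop{\rm Tr}\nolimits}
\newcommand\Res{\mathop{\rm Res}}
\newcommand\cD{{\cal D}}
\newcommand\cL{{\cal L}}
\newcommand\cN{{\cal N}}
\newcommand\cX{{\cal X}}
\newcommand\cY{{\cal Y}}
\newcommand\cZ{{\cal Z}}
\newcommand\Rc{\check R}

\begin{document}

\title{Completeness of the Bethe Ansatz for the\\ $U_q(B_n)$-invariant $A^{(2)}_{2n}$ open spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Bethe Ansatz for the homogeneous $U_q(B_n)$-invariant $A^{(2)}_{2n}$ open chain is complete for every rank, every length and every real nonzero anisotropy. All eigenvalues of the transfer matrix have the form proposed by Artz, Mezincescu and Nepomechie, and each eigenspace is a single irreducible multiplet. The multiplets correspond one-to-one to the solutions of a system of Wronskian equations, which implies the ``doubled'' Bethe Ansatz equations and has no unphysical solutions.
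\end{abstract}

\section{Introduction}

The open spin chain built from the $A^{(2)}_{2n}$ $R$ matrix \cite{R} is integrable and has $U_q(B_n)$ symmetry \cite{sklyanin,MN}. Artz, Mezincescu and Nepomechie \cite{AMN} proposed a formula for the eigenvalues of its transfer matrix, by postulating that the Bethe Ansatz equations are the ``doubles'' of those of the closed chain. The following results have been obtained since:
\begin{itemize}
\item The algebraic Bethe Ansatz was carried out for $n=1$ by Fan \cite{fan}, and for all $n$ by Li, Shi and Yue \cite{LSY}. It gives the proposed formula for those eigenstates which are Bethe vectors.
\item The formula was extended to other boundary conditions \cite{LSY,hao,NR}.
\item Ahmed, Nepomechie and Wang \cite{ANW} verified numerically, for small $n$ and short chains at a generic anisotropy, that the degeneracies are those required by the symmetry and that the Bethe Ansatz accounts for every multiplet.
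\end{itemize}
To our knowledge, it has not been proved that every eigenvalue has the proposed form, nor is it known which solutions of the Bethe Ansatz equations are physical. Theorems of this kind are available for closed chains: the form of the eigenvalues for untwisted algebras \cite{FH}, and completeness for rational chains of type $A$ \cite{MTV,CLV}. For the quantum-algebra-invariant open XXZ chain, a system that selects the physical solutions was formulated in Ref. \cite{BGJN}.

Here we settle both questions for the $A^{(2)}_{2n}$ chain, and we show that the transfer matrix has no degeneracies beyond those due to $U_q(B_n)$. The result holds for the homogeneous chain itself, with no genericity assumption on the real anisotropy or on the Bethe roots.

We use several known ideas. Fusion relations evaluated at the inhomogeneities are the basis of Refs. \cite{hao,maillet}. Wronskian solutions of such relations appear in Refs. \cite{KLWZ,tsuboi}, and the Askey--Wilson operator was connected with the Bethe Ansatz in Ref. \cite{ILR}. The strategy of varying the inhomogeneities in a Wronskian problem comes from Refs. \cite{MTV,CLV}. Self-dual spaces with half-integer degrees were found for cyclotomic Gaudin models by Varchenko and Young \cite{VY}. In type $A$ the Wronskian solutions form an affine space. Here they are subject to a nonlinear self-duality constraint, and the main step is to prove that they nevertheless form a smooth manifold. We do this with a two-form modeled on that of Krichever and Phong \cite{KP}.

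Section 2 fixes the model and the notation. The result is stated in Section 3, proved in Section 4, and tested on small cases in Section 5. Section 6 lists some open questions. Appendix A collects the properties of the $R$ matrix, and Appendix B derives the fusion relations.

\section{The problem}

Let $\eta$ be real and nonzero, and set
\[
r=2n+1\,,\qquad q=e^{2\eta}\,,\qquad \rho=-i\pi-2r\eta\,,\qquad V={\mathbb C}^r\,.
\]
We take $R(u)$ to be twice the $R$ matrix of Ref. \cite{AMN}. The transfer matrix on $V^{\otimes N}$ is
\begin{gather}
t(u)=\tr_a M_a\,T_a(u)\,\hat T_a(u)\,,\label{transfer}\\
T_a(u)=R_{aN}(u-\theta_N)\cdots R_{a1}(u-\theta_1)\,,\qquad
\hat T_a(u)=R_{1a}(u+\theta_1)\cdots R_{Na}(u+\theta_N)\,,\notag
\end{gather}
where $M={\rm diag}(q^{2n-1},q^{2n-3},\dots,q,1,q^{-1},\dots,q^{1-2n})$. The matrices $t(u)$ commute with each other and with $U_q(B_n)$ \cite{sklyanin,MN}. Our interest is in the homogeneous chain $\theta_j=0$, for which $t(u)$ is real and symmetric when $u$ is real. By an eigenspace we mean a common eigenspace of all the $t(u)$, so that an eigenvalue is a function of $u$.

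A multiplet is labeled by its highest weight $\lambda$, with integers $\lambda_1\ge\dots\ge\lambda_n\ge0$. Its multiplicity in $V^{\otimes N}$ obeys the branching rule
\begin{equation}
\mu_N(\lambda)=\sum_{\hat\lambda}\mu_{N-1}(\hat\lambda)\,.\label{branch}
\end{equation}
The sum is over the dominant weights $\hat\lambda$ obtained by changing one $\lambda_i$ by $\pm1$, together with $\hat\lambda=\lambda$ if $\lambda_n>0$. The problem is to find the eigenvalues on all of these multiplets.

We use the notation
\[
z=e^u\,,\quad x=z+z^{-1}\,,\quad s=z-z^{-1}\,,\quad F^{[k]}(z)=F(q^kz)\,,\quad F^\pm=F^{[\pm1]}\,.
\]
A function is \emph{symmetric} if it is invariant under $z\to1/z$. Polynomials are polynomials in $x$ unless stated otherwise, but their zeros are taken in the $z$ plane. For a polynomial $Q$ of degree $m$ we put $\bar Q(z)=(-1)^mQ(-z)$. A Laurent polynomial of degree at most $m$ contains only powers $z^k$ with $|k|\le m$.

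We write $F\doteq G$ if $F/G$ is a nonzero constant, and $F\equiv G \pmod H$ if $(F-G)/H$ is regular at the zeros of $H$. Finally,
\[
P=\prod_{j=1}^N(x-2\cosh\theta_j)\,,\qquad P_{(l)}=P^{[l-2]}P^{[l-4]}\cdots P^{[2-l]}\,,
\]
with $P_{(1)}=1$ and $P_{(0)}=1/P$. For the homogeneous chain, $P$ equals $P_0=(x-2)^N$.

\section{The solution}

We need an analogue of $x^\nu$ for $\nu\in{\mathbb Z}+\frac12$. With $p=e^{-2|\eta|}$, define the symmetric function
\[
\varphi_\nu=e^{i\pi\nu/2}\prod_{k\ge0}
\frac{(1-ip^{1-\nu+2k}z)(1-ip^{1-\nu+2k}/z)}{(1-ip^{1+\nu+2k}z)(1-ip^{1+\nu+2k}/z)}\,.
\]
Its zeros and poles lie in $\pm iq^{{\mathbb Z}+1/2}$, and
\begin{equation}
\varphi_\nu^\pm=x^{[\pm\nu]}\varphi_{\nu-1}\,,\qquad \varphi_\nu\,\varphi_{-\nu}=1\,.\label{phi}
\end{equation}
We assign it the degree $\nu$, and abbreviate $\varphi=\varphi_{n-1/2}$. We also put $\varphi_{(l)}=1$ for $l\le n$, and $\varphi_{(l)}=\varphi_{n+1/2-l}$ for $l>n$.

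The Wronskian of symmetric functions is
\[
W(f_1,\dots,f_l)=\frac{\det\big(f_i^{[l+1-2j]}\big)_{i,j=1}^l}{\prod_{j<k}\big(x^{[l+1-2j]}-x^{[l+1-2k]}\big)}\,.
\]
Up to sign, it is a determinant of divided differences in $x$. It satisfies the Jacobi identity
\begin{equation}
W\big(W(f_1,\dots,f_l,f),\,W(f_1,\dots,f_l,g)\big)\doteq W(f_1,\dots,f_l)\,W(f_1,\dots,f_l,f,g)\,.\label{jacobi}
\end{equation}

To a highest weight $\lambda$ we attach the numbers
\begin{gather}
\ell_i=-\ell_{r+1-i}=\lambda_i+n+\tfrac12-i\quad(i=1,\dots,n)\,,\qquad \ell_{n+1}=0\,,\notag\\
d_i=N+n-\tfrac12-\ell_i\quad (i=1,\dots,r)\,.\label{degrees}
\end{gather}
Given monic polynomials $Q_1,\dots,Q_n$, set
\begin{equation}
Q_0=P\,,\qquad Q_{r-l}=\bar Q_l\quad(l=0,\dots,n)\,.\label{fold}
\end{equation}
We call $(Q_1,\dots,Q_n)$ \emph{admissible of weight $\lambda$} if there are polynomials $f_i$ of degree $d_i$ for $i\ne n+1$, and a function $f_{n+1}$ equal to $\varphi$ times a polynomial of degree $N$, such that
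\begin{align}
W(f_i,f_j)&\equiv0\pmod P\,, && i,j=1,\dots,r\,,\label{div}\\
W(f_1,\dots,f_l)&\doteq P_{(l)}\,\varphi_{(l)}\,Q_l\,, && l=1,\dots,r\,.\label{wr}
\end{align}
For $l\le n$, the degree of $Q_l$ is then $m_l=N-\lambda_1-\dots-\lambda_l$.

\begin{theorem}
For the homogeneous chain with any $n$, any $N$ and any real $\eta\ne0$, every eigenspace of the transfer matrix is an irreducible $U_q(B_n)$ multiplet. The formula
\begin{equation}
\Lambda=P\,\bar P^{[-r]}\sum_{l=0}^{2n}
\frac{s\,s^{[-r]}}{s^{[-l]}s^{[-l-1]}}\,
\frac{x^{[\epsilon_l-r/2]}}{x^{[-r/2]}}\,
\frac{Q_l^{[-l-2]}\,Q_{l+1}^{[1-l]}}{Q_l^{[-l]}\,Q_{l+1}^{[-l-1]}}\,,\label{Lambda}
\end{equation}
where $\epsilon_l=1,0,-1$ for $l<n$, $l=n$, $l>n$, is a bijection from the admissible sets $(Q_1,\dots,Q_n)$ of weight $\lambda$ to the eigenvalues on the multiplets of highest weight $\lambda$. In particular, there are exactly $\mu_N(\lambda)$ admissible sets of weight $\lambda$.
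\end{theorem}

Admissibility involves the $\varphi_\nu$ only through the rules (\ref{phi}). For fixed $n$ and $N$, the theorem is therefore a statement about polynomial equations depending on $e^\eta$. By Chevalley's theorem, such a statement holds on a finite set or on the complement of one. Hence the theorem also holds for all but finitely many complex values of $e^\eta$.

The Bethe Ansatz equations are a consequence of admissibility. Put $v_l=1$ for $l<n$, and $v_n=x$. Applying (\ref{jacobi}) to $W(f_1,\dots,f_l)$ and $W(f_1,\dots,f_{l-1},f_{l+1})$ gives
\[
v_l^{[1/2]}Q_l^-\tilde Q_l^+-v_l^{[-1/2]}Q_l^+\tilde Q_l^-=s\,Q_{l-1}Q_{l+1}\,,\qquad l=1,\dots,n\,,
\]
where $\tilde Q_l$ is a polynomial (see Section 4.3). Shifting by $\pm1$ and eliminating $\tilde Q_l$, we obtain
\begin{equation}
v_l^{[-1/2]}Q_l^{[-2]}(sQ_{l-1}Q_{l+1})^++v_l^{[1/2]}Q_l^{[2]}(sQ_{l-1}Q_{l+1})^-\equiv0\pmod{Q_l}\,.\label{bae}
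\end{equation}
With $Q_l=\prod_j(x-2\cosh u^{(l)}_j)$, these are the doubled equations of Ref. \cite{AMN}, cleared of denominators.

\section{Proof}

We introduce functional relations obeyed by all eigenvalues, and identify their solutions with the admissible sets (Sections 4.1--4.4). We then show that the solutions form a manifold as $P$ varies (4.5), bound their number (4.6), and compare with the spectrum (4.7).

\subsection{Functional relations}

It is convenient to let a second monic polynomial $P'$ of degree $N$ play the role of $\bar P$. We call $(P,P')$ \emph{nonresonant} if no zero of $PP'$ equals $q^{k/2}$ times a zero of $xPP'$, for any integer $k\ne0$. Since zeros come in pairs $z,1/z$, the product $PP'$ then does not vanish at $\pm q^{k/2}$ either. All pairs below are assumed to be nonresonant.

The polynomials $P$ with $(P,\bar P)$ nonresonant form the complement of a locally finite union of hypersurfaces. This is a connected open set ${\cal B}$. It contains $P_0$, because the zeros of $xP_0\bar P_0$ lie on the unit circle.

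Define
\[
\gamma=\frac{x^{[1-r/2]}s^{[-r]}}{x^{[-r/2]}s^+}\,,\qquad
\chi_a=\frac{\cosh((r-2a)\eta)}{\cosh(r\eta)}\prod_{k=1}^a\frac{\sinh(2(r+1-k)\eta)}{\sinh(2k\eta)}\,.
\]
Then $\gamma(q^{r-1}/z)=1/\gamma(z)$, $\chi_{r-a}=\chi_a$, and $\chi_{a+1}=-\gamma(\pm q^a)\chi_a$.

Let $\cY$ be the space of all $(P,P',t_0,\dots,t_r)$ such that each $x^{[-r/2]}t_a$ is a Laurent polynomial of degree at most $2N+1$, and
\begin{gather}
t_0=P^+P'^{[-r-1]}\,,\qquad t_a(z)=t_{r-a}(q^r/z)\,,\label{F1}\\
\chi_b\,t_a(\pm q^b)=\chi_a\,t_b(\pm q^a)\,,\qquad 0\le a,b\le r\,,\label{F2}\\
\begin{aligned}
h\,t_{a+1}^{[a]}+\gamma^{[a]}\,t_a^{[a+1]}&\equiv0\pmod{sP}\,,\\
h'\,t_{r-a-1}^{[a]}+\gamma^{[a]}\,t_{r-a}^{[a+1]}&\equiv0\pmod{sP'}\,,
\end{aligned}\qquad 0\le a<r\,.\label{F3}
\end{gather}
The multipliers $h$ and $h'$ are regular at the zeros of $sP$ and $sP'$, and are fixed by the case $a=0$. Eliminating them gives equations that are polynomial in the coefficients of the $t_a$ and holomorphic in $P,P'$. A \emph{tangent vector} $\delta$ is a solution of the linearized equations, that is, a solution over ${\mathbb C}[\varepsilon]/(\varepsilon^2)$.

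The cases $a=0$ and $a=r-1$, together with (\ref{F1}) and (\ref{F2}), give
\begin{equation}
h(z)\,h(1/z)\equiv1\pmod{sP}\,,\qquad h(\pm1)=1\,,\label{h}
\end{equation}
and likewise for $h'$.

Given $t_a$, $h$ and $h'$, Eq. (\ref{F3}) prescribes $t_{a+1}$ at the zeros of $(sP)^{[-a]}$ and $(sP')^{[a-r]}$. These are $4N+4$ interpolation conditions on $4N+3$ coefficients. A point of $\cY$ is therefore determined by $(P,h,P',h')$, and so is a tangent vector. For given $P$ and $P'$, a point is also determined by $t_1$.

The equations are invariant under the \emph{duality} $t_a\to t_{r-a}$, $P\leftrightarrow P'$. Combining it with $z\to-z$ gives the involution
\[
\iota:\ \big(P,P',t_a(z)\big)\mapsto\big(\bar P',\bar P,t_{r-a}(-z)\big)\,.
\]
Let $\cX\subset\cY$ be its fixed locus. On $\cX$ we have the crossing symmetry $t_a(z)=t_a(-q^r/z)$. This excludes simple poles at the zeros of $x^{[-r/2]}$, so the $t_a$ are Laurent polynomials there.

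For any point of $\cY$, define $e_a$ and $E$ by
\[
e_a=\lim_{z\to\infty}(q^{-r/2}z)^{-2N}\,t_a\,,\qquad E(v)=\sum_{a=0}^re_av^a\,.
\]
Note that $e_0=e_r=1$. The following lemma is proved in Appendix B.

\begin{lemma}\label{fusion}
For $P\in{\cal B}$ there are operators $t_0,\dots,t_r$, with $t_1=t$, which satisfy the equations of $\cX$. Their coefficients are polynomials in those of $t$, depending holomorphically on $P$. On a multiplet of highest weight $\lambda$ one has $E(v)=\prod_i(1+q^{2\ell_i}v)$.
\end{lemma}

\subsection{The Baxter equation}

Put $x_a=x^{[r-2a]}$. To a point of $\cY$ we associate the difference operator $\cD g=\sum_{a=0}^rD_a\,g^{[r-2a]}$, where
\begin{equation}
D_a=(-1)^a\,\frac{x^{[r/2-a]}\,s^{[r-2a]}}{\prod_{k=-a}^{r-a}s^{[k]}}\,t_a^{[r-a]}
\doteq\frac{(x+x_a)\,t_a^{[r-a]}}{\chi_a\prod_{b\ne a}(x_a-x_b)}\,.\label{D}
\end{equation}
The constant relating the two forms does not depend on $a$. By (\ref{F1}), $\cD$ preserves symmetric functions. By (\ref{F2}), the simple poles at $x_a=x_b$ cancel between the terms $a$ and $b$, provided that $g$ is symmetric and regular at that argument.

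Let a tilde refer to the dual point. One checks that $(sD_a)^{[2a-r]}=-s\tilde D_{r-a}$, so the adjoint operator is
\begin{equation}
\cD^\dagger\psi=\sum_a(D_a\psi)^{[2a-r]}=-s\,\tilde\cD(\psi/s)\,.\label{adj}
\end{equation}
Write $\cD^\pm g=(\cD g)^\pm$. The second line of (\ref{F3}), with $a$ replaced by $r-1-a$, says that
\begin{equation}
\cD^+-h'\cD^-=P'\cL\,,\qquad \cL g=\sum_{j=0}^{r+1}L_j\,g^{[r+1-2j]}\,,\label{row}
\end{equation}
where the $L_j=(D_j^+-h'D_{j-1}^-)/P'$ are regular at the zeros of $sP'$. The first line says the same of $\tilde\cD^+-h\tilde\cD^-=P\tilde\cL$.

We look for solutions $g=f/(P^+P^-)$ such that
\begin{equation}
\big[h\,(sg)^++(sg)^-\big]/s\quad\text{is regular at the zeros of }sP\,.\label{pole}
\end{equation}
Equivalently, $f^+\equiv k f^-\pmod{sP}$, where $k=-s^-P^{[2]}/(h\,s^+P^{[-2]})$ again has the properties (\ref{h}).

\begin{lemma}\label{baxter}
At each point of $\cY$, the equation $\cD g=0$ has solutions $g_i=f_i/(P^+P^-)$, $i=1,\dots,r$, obeying (\ref{pole}). Of the $f_i$, $2n$ are polynomials of distinct degrees and one is $\varphi$ times a polynomial. They satisfy (\ref{div}) and
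\begin{equation}
W(f_1,\dots,f_r)\doteq P_{(r)}\,\varphi_{(r)}\,P'\,.\label{top}
\end{equation}
Every solution which is rational, or $\varphi$ times a rational function, is a linear combination of the $g_i$. The $f_i$ extend to first order along any tangent vector, with $\deg\delta f_i<\deg f_i$.
\end{lemma}

\begin{proof}
We first note that, for any $k$ obeying (\ref{h}), the congruence $f^+\equiv kf^-$ imposes $N$ independent conditions, whether it is taken modulo $P$ or modulo $sP$. Indeed, near the zeros of $sP$ we can write $k\equiv k_0(z)/k_0(1/z)$ with $k_0$ nonvanishing (near $\pm1$, take $k_0=1+k$). Either congruence then says that $P$ divides the symmetric function $[k_0(1/z)f^+-k_0(z)f^-]/s$. The conditions are independent because, by nonresonance, $f^+$ can be prescribed arbitrarily modulo $sP$.

Let $f$ be a polynomial of degree at most $d$, with $d$ large, subject to (\ref{pole}). The poles of $g$ can affect $\cD g$ only at $z=q^{2j-r-1}w$ with $P(w)=0$, through the terms $a=j$ and $a=j-1$. By (\ref{adj}), $s(z)$ times the sum of these two terms equals
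\begin{equation}
-\Big[\tilde D_{r-j}^-\big(h(sg)^++(sg)^-\big)+P\,\tilde L_{r-j+1}\,(sg)^+\Big](w)\,.\label{cancel}
\end{equation}
This is regular, since $s\tilde D^-_{r-j}$ is regular at the zeros of $sP$. Thus $s\cD g$ has no poles in ${\mathbb C}^*$. Being symmetric, $G=\cD g$ is a polynomial. Its degree is at most $d-2n$, and $G^+\equiv h'G^-\pmod{P'}$ by (\ref{row}). So $\cD$ maps a space of dimension $d+1-N$ to one of dimension $d+1-2n-N$, and there are at least $2n$ polynomial solutions $f$.

Next let $f$ be $\varphi$ times a polynomial of degree at most $d$. Eq. (\ref{phi}) gives
\[
\varphi\,\varphi^{[2j+1]}=\prod_{m=1}^{2n-1}x^{[m-n+1/2]}\ \prod_{m=1}^{j}\frac{x^{[2m+n-1/2]}}{x^{[2m-n+1/2]}}\,.
\]
For $0\le j<n$ this is a Laurent polynomial. For $j=n$ its only denominator is $x^{[r/2]}$, which is a factor of $D_0$. Negative shifts follow by symmetry. The preceding argument now shows that $\varphi\cD g$ is a polynomial of degree at most $d-1$, subject to $N$ conditions. This gives at least one more solution.

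If $f$ has degree $N+n-\frac12-\ell$, the leading coefficient of $\cD g$ at large $z$ is proportional to $E(-q^{2\ell})$. Since $E$ has degree $r$, we have accounted for all its roots, and there are no further solutions of either type.

Both linear maps above are therefore onto. They remain onto over ${\mathbb C}[\varepsilon]/(\varepsilon^2)$, so every solution extends to first order. If $\deg\delta f_i>\deg f_i$, the leading term of the linearized equation shows that $\delta f_i$ has the degree of some $f_j$. Subtracting multiples of the $f_j$, we arrive at $\deg\delta f_i<\deg f_i$.

Eq. (\ref{div}) follows from (\ref{pole}). Finally, $C=\det\big(g_i^{[r+1-2j]}\big)$ is nonzero because the degrees are distinct, and it satisfies $C^+/C^-=-D_r/D_0$. Inserting (\ref{F1}), we find that the ratio of the two sides of (\ref{top}) is a rational function invariant under $z\to q^2z$. It is therefore constant.
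\end{proof}

On $\cX$ we have $e_a=e_{r-a}$, so the $r$ values of $\ell$ are symmetric about $0$. Exactly one of them is an integer. Hence they have the form (\ref{degrees}) for a unique dominant $\lambda$. This divides $\cX$ into open and closed parts $\cX_\lambda$.

\subsection{From Wronskians to functional relations}

Eq. (\ref{div}) implies that the Wronskian of any $l$ of the $f_i$ is divisible by $P_{(l)}$. To see this, form the divided differences starting from two adjacent arguments, and expand the determinant in the $2\times2$ minors of its first two columns. This gives each factor of $P_{(l)}$ in turn, and these factors are coprime. By (\ref{phi}), the quotient is a polynomial, multiplied by $\varphi_{n+1/2-l}$ if $f_{n+1}$ is included.

Let $U$ be the span of the $f_i$ with $i\ne n+1$. Let $\cZ_\lambda$ be the space of all $(P,P',U,{\mathbb C}f_{n+1})$ with the degrees (\ref{degrees}) that satisfy (\ref{div}) and (\ref{top}). To such a point we associate the operator
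\begin{equation}
\cD g\doteq\frac{W(f_1,\dots,f_r,P^+P^-g)}{P_{(r+1)}\,\varphi_{(r+1)}}\,.\label{DW}
\end{equation}

\begin{lemma}\label{spaces}
The projection of $\cZ_\lambda$ to the nonresonant pairs is proper, with finite fibers. The dimension of $\cZ_\lambda$ is at least $2N$ at each point. Eq. (\ref{DW}) defines an injective holomorphic map $\cZ_\lambda\to\cY$, whose image contains $\cX_\lambda$.
\end{lemma}

\begin{proof}
Suppose that $(P,P')$ converges to a nonresonant pair. Along a subsequence, $U$ and ${\mathbb C}f_{n+1}$ converge in their Grassmannians. The limit has a basis with distinct degrees, so its Wronskian is nonzero and satisfies (\ref{top}). This fixes the sum of the degrees. No degree can increase in the limit, so none decreases. The projection is thus proper. Its fibers are compact algebraic subsets of an affine space, and so are finite.

At a zero $w$ of $P$ the $f_i^-$ cannot all vanish, since otherwise the Wronskian (\ref{top}) would vanish at $q^{-r}w$. The same holds for the $f_i^+$. Choose a linear combination $f_0$ with $f_0^-$ nonzero at all zeros of $P$. Locally, (\ref{div}) reduces to $W(f_0,f_j)\equiv0$ for $2n$ values of $j$, which is $2nN$ equations. Eq. (\ref{top}) merely defines $P'$. The data $U$, ${\mathbb C}f_{n+1}$ and $P$ contain $2nN+N+N$ parameters, so the dimension is at least $2N$.

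Let $\Delta_a$ be the determinant of divided differences of $f_1,\dots,f_r$ at the arguments $x_b$, $b\ne a$. The operator (\ref{DW}) has the form (\ref{D}), with
\begin{equation}
\frac{(x+x_a)\,t_a^{[r-a]}}{\chi_a}\doteq\frac{\Delta_a\,(P^+P^-)^{[r-2a]}}{P_{(r+1)}\,\varphi_{(r+1)}}\,.\label{minor}
\end{equation}
By the divisibility argument above, this is a Laurent polynomial. Its degree is at most $2N+1$, because $\Delta_a/\Delta_0$ is bounded at $0$ and $\infty$. With the common constant chosen suitably, (\ref{F1}) follows from (\ref{top}) and the symmetry of the $f_i$.

By the first two assertions, the points at which $PP'$ has simple zeros are dense in $\cZ_\lambda$. It suffices to check (\ref{F2}) and (\ref{F3}) there. Eq. (\ref{F2}) holds because $\Delta_a=\Delta_b$ when $x_a=x_b$, and it implies (\ref{F3}) at $z=\pm1$.

At a zero of $P'$ we have $D_0^+=D_r^-=0$. The equations $\cD^\pm g_i=0$ are then two nontrivial relations among the columns of the determinant $C$. Since $C$ has a simple zero, the two relations are proportional, which is (\ref{row}).

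At a zero of $P$, choose $i$ with $f_i^\pm\ne0$. The poles of $g_i$ cancel in $\cD g_i$. As in (\ref{cancel}), this says that $\tilde\cD^+$ and $\tilde\cD^-$ are proportional there. This proves (\ref{F3}).

The map is injective, and its image contains $\cX_\lambda$, by Lemma \ref{baxter}.
\end{proof}

\subsection{The eigenvalue formula}

For a point of $\cZ_\lambda$, use (\ref{wr}) to \emph{define} monic polynomials $Q_1,\dots,Q_r$. Put $Q_0=P$ and $Q_{-1}=Q_{r+1}=1$. Then $Q_r=P'$ and $\deg Q_{r-l}=\deg Q_l$. Define
\[
\partial F=\frac{F^+-F^-}{s}\,,\qquad
\alpha_l=\frac{Q_l^+Q_l^-}{Q_{l-1}Q_{l+1}}\times
\begin{cases}\varphi_{1/2}&l=n,\ n+1\,,\\ 1&\text{otherwise.}\end{cases}
\]
By (\ref{jacobi}) and (\ref{phi}), the functions $F_l=W(f_1,\dots,f_l,P^+P^-g)/(P_{(l+1)}\varphi_{(l+1)}Q_{l+1})$ satisfy $F_0=\alpha_0g$ and $F_l\doteq\alpha_l\,\partial F_{l-1}$. Therefore
\begin{equation}
\cD\doteq\alpha_r\,\partial\,\alpha_{r-1}\,\partial\cdots\partial\,\alpha_0\,.\label{fact}
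\end{equation}

This factorization is unique for given $Q_0$ and given degrees of the $Q_l$. Indeed, $1/\alpha_l$ is a solution of $\alpha_r\partial\cdots\partial\alpha_l$ of the lowest possible degree, and such a solution is unique up to a constant. Thus $Q_1,Q_2,\dots$ are determined successively.

By (\ref{adj}), $\tilde\cD$ is the product (\ref{fact}) in reverse order. Moreover, $\varphi_{1/2}\,\partial\,\varphi_{1/2}$ has rational coefficients that are even in $z$. So $\iota$ replaces $Q_l$ by $\bar Q_{r-l}$ in (\ref{fact}). By uniqueness, the point lies in $\cX$ exactly when (\ref{fold}) holds. We conclude that \emph{the admissible sets of weight $\lambda$ are in bijection with the points of $\cX_\lambda$ above $P$.}

Comparing the coefficients of $g^{[r]}$ and $g^{[r-2]}$ in (\ref{D}) and (\ref{fact}), we find
\[
t_1=t_0^+\,\frac{x^{[1-r/2]}}{x^{[-r/2]}}\sum_{l=0}^{2n}\frac{s\,s^{[-r]}}{s^{[-l]}s^{[-l-1]}}\,\frac{\beta_l^-}{\beta_l^+}\,,\qquad
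\beta_l=\prod_{j=0}^l\alpha_j^{[-j]}\,.
\]
The product $\beta_l$ telescopes to $P^+Q_l^{[-l-1]}/Q_{l+1}^{[-l]}$, with a factor $\varphi_{1/2}^{[-n]}$ if $l\ge n$ and a further factor $\varphi_{1/2}^{[-n-1]}$ if $l>n$. Using (\ref{phi}), we see that $t_1$ is the function (\ref{Lambda}).

\subsection{Smoothness}

\begin{lemma}\label{smooth}
The equations of $\cX$ define a complex manifold of dimension $N$. In particular, the linearized equations have exactly $N$ independent solutions at each point.
\end{lemma}

\begin{proof}
For two tangent vectors of $\cY$, write $\delta A\wedge\delta B=\delta_1A\,\delta_2B-\delta_2A\,\delta_1B$, and define
\[
\omega=\sum_{P=0}\Res\ \delta\log P\wedge\delta\log h\ \frac{dz}z\,.
\]
Define $\omega'$ in the same way from $P'$ and $h'$. If $\delta P=0$, then by (\ref{h}) $\delta\log h$ is $s$ times a polynomial modulo $P$. Since $s\,dz/z=dx$, the form $\omega$ pairs these $N$ variations nondegenerately with the $N$ variations of $P$. A space of variations of $(P,h)$ on which $\omega$ vanishes therefore has dimension at most $N$. The corresponding bound for $\omega+\omega'$ is $2N$. We shall show that
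\begin{equation}
\omega+\omega'=0\label{iso}
\end{equation}
for any two tangent vectors of $\cY$.

Define $\psi_1,\dots,\psi_r$ by
\begin{equation}
\sum_i\psi_i\,g_i^{[r-2a]}=
\begin{cases}1/D_0&a=0\,,\\ 0&0<a<r\,,\\ -1/D_r&a=r\,.\end{cases}\label{green}
\end{equation}
The last case follows from the others. This is the usual construction of the Green function, and $\cD^\dagger\psi_i=0$. By Cramer's rule, $\psi_i$ is rational when $g_i$ is, and is otherwise $\varphi$ times a rational function. Lemma \ref{baxter} for the dual point thus applies to $\psi_i/s$. In particular, $P'\psi_i^\pm$ and $h'\psi_i^++\psi_i^-$ are regular at the zeros of $P'$.

Consider the rational function
\[
\Theta=\sum_i\psi_i\,J_i\,,\qquad J_i=\delta\cD\wedge\delta g_i\,.
\]
It vanishes at $z=0$ and $z=\infty$, because $\psi_iD_0g_i$ has degree at most zero and $\delta g_i$ has lower degree than $g_i$. The poles at $x_a=x_b$ and those of $\varphi$ cancel as in Lemma \ref{baxter}. The remaining poles lie at $q^{\pm1}$ times the zeros of $P'$, and at even powers of $q$ times the zeros of $P$.

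\emph{Poles associated with $P'$.} Let $\simeq$ denote equality up to terms regular at the zeros of $P'$. Varying (\ref{row}) and using $\cL g_i=\cD^-g_i=0$, we obtain
\begin{align*}
\Theta^++\Theta^-&\simeq\sum_i\psi_i^+\big(J_i^+-h'J_i^-\big)\\
&\simeq-\delta P'\wedge\sum_i\psi_i^+(\delta\cL)g_i-\delta h'\wedge\sum_i\psi_i^+(\delta\cD^-)g_i\,.
\end{align*}
Both sums are evaluated by (\ref{green}) and $\psi_i^+\simeq-\psi_i^-/h'$:
\[
\sum_i\psi_i^+(\delta\cL)g_i\simeq\frac1{P'}\,\delta\log\frac{L_0}{L_{r+1}}\,,\qquad
\sum_i\psi_i^+(\delta\cD^-)g_i\simeq\frac1{h'}\,\delta\log\frac{D_r^-}{D_0^-}\simeq\frac{\delta P'}{h'P'}\,.
\]
The ratio $L_0/L_{r+1}$ is a fixed function times $P^{[r+2]}/(h'P^{[-r-2]})$. These poles therefore contribute
\begin{equation}
2\omega'-\sum_{P'=0}\Res\ \delta\log P'\wedge\delta\log\frac{P^{[r+2]}}{P^{[-r-2]}}\ \frac{dz}z\label{res}
\end{equation}
to the sum of the residues of $\Theta\,dz/z$.

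\emph{Poles associated with $P$.} Let $\sim$ denote equality of the sums of residues over the $q^2$-orbits in question. An operator can be replaced by its adjoint in such a sum, provided that the orbits are shifted by $q$. Extending $\psi_i/s$ to first order by Lemma \ref{baxter}, we have
\[
\psi_i\,\delta_1\cD\,\delta_2g_i\ \sim\ -\delta_1\psi_i\,\cD\,\delta_2g_i\ =\ \delta_1\psi_i\,\delta_2\cD\,g_i\ \sim\ g_i\,\delta_2\cD^\dagger\,\delta_1\psi_i\,.
\]
By (\ref{adj}), $\Theta\sim\sum_i sg_i\ \delta\tilde\cD\wedge\delta(\psi_i/s)$. The functions $\tilde g_i=\psi_i/s$ and $\tilde\psi_i=sg_i$ satisfy (\ref{green}) for $\tilde\cD$. Hence these poles contribute (\ref{res}) with $(P,h)$ and $(P',h')$ exchanged.

The second term of (\ref{res}) cancels against its counterpart, by the residue theorem applied to its own integrand. Since the residues of $\Theta\,dz/z$ add up to zero, (\ref{iso}) follows.

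Let $T$ be the space of tangent vectors of $\cY$ at a point of $\cX$. Eq. (\ref{iso}) gives $\dim T\le2N$, while Lemma \ref{spaces} shows that $\cY$ has dimension at least $2N$ there. So $\cY$ is smooth of dimension $2N$ at this point.

Split $T=T_+\oplus T_-$ into eigenspaces of $\iota$. On each of them $(\delta P,\delta h)$ determines the vector, and $\omega'=\omega$. Thus $\omega$ vanishes on each, and $\dim T_\pm\le N$. Both dimensions must then equal $N$. The fixed locus of an involution of a manifold is a manifold, with tangent space $T_+$.
\end{proof}

\subsection{Counting the solutions}

By Lemmas \ref{spaces} and \ref{smooth}, $\cX_\lambda\to{\cal B}$ is a proper map with finite fibers between manifolds of dimension $N$. It is therefore a branched covering, of some degree $k_N(\lambda)\ge0$. Above a generic $P$ (that is, outside a set of measure zero) there are $k_N(\lambda)$ points, and none of them has a nonzero tangent vector with $\delta P=0$.

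\begin{lemma}\label{count}
$k_N(\lambda)\le\mu_N(\lambda)$.
\end{lemma}

\begin{proof}
For $N=0$ the space $\cX$ is a single point, and $d_1\ge0$ forces $\lambda=0$. For $N\ge1$, put $P=(x-\xi-\xi^{-1})\hat P$ with $\hat P$ generic, and let $\xi\to\infty$ along a sequence for which $P$ is generic. Consider a sequence of points of $\cX_\lambda$ above these $P$. We pass to subsequences as needed.

\emph{The limit at fixed $z$.} As in Lemma \ref{spaces}, $U$ and ${\mathbb C}f_{n+1}$ converge, and the limit satisfies (\ref{div}) and (\ref{top}) for $\hat P$. By (\ref{minor}), $-t_a/\xi^2$ converges to a Laurent polynomial $\hat t_a$ of degree at most $2N-2$. The $\hat t_a$ form a point of $\cX$ for $N-1$ sites. We denote its data by $\hat\lambda$, $\hat e_a$ and $\hat E$.

\emph{The limit at fixed $z/\xi$.} Write the coefficient of $z^{2N-1}$ in $t_a$ as $q^{-Nr}\xi B_a$. Then $B_{r-a}=-B_a$ and $B_0\to q^{r+1}-q^{-1}$. The coefficient of $z^{1-2N}$ is fixed by crossing. Up to an error $o(1)(1+|B_a|)$,
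\[
q^{Nr}\xi^{-2N}w^{1-2N}\,t_a(\xi w)\quad\text{equals}\quad\tau_a(w)=e_aw+B_a-q^r\hat e_a/w\,.
\]
Put $y=-q^{r+1-2N}h(\xi)$. Since $\gamma\to q^{-r}$, Eq. (\ref{F3}) at $z=\xi$ takes the limiting form
\begin{equation}
y\,\tau_{a+1}(q^a)=\tau_a(q^{a+1})\,,\qquad 0\le a<r\,.\label{inner}
\end{equation}
Now $\tau_0(q)=-\tau_r(q^{r-1})=(q-q^{-1})(q^r+1)$ is nonzero. The cases $a=0$ and $a=r-1$ therefore express both $1/y$ and $y$ as $(1+o(1))B_1/\tau_0(q)+O(1)$. Hence $B_1$ and $y^{\pm1}$ are bounded, and then so are all the $B_a$. We may assume that they converge. In the limit, the same two equations give
\begin{equation}
(q-q^{-1})(y-y^{-1})=\hat e_1-e_1\,.\label{quad}
\end{equation}

\emph{The possible weights $\hat\lambda$.} Let $B(v)=\sum_aB_av^a$. Multiplying (\ref{inner}) by $v^{a+1}$, summing, and using $\tau_0(q^{-1})=\tau_r(q^{r+1})=0$, we get
\begin{equation}
(v-y)B(v)=(y/q-qv)\,E(qv)+q^r(v/q-qy)\,\hat E(v/q)\,.\label{gen}
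\end{equation}
Setting $v=y$ shows that $y\ne1$, because $E$ and $\hat E$ have positive coefficients. We eliminate $B$ between (\ref{gen}) and the same equation at $1/v$, using $v^rB(1/v)=-B(v)$ and $v^rE(1/v)=E(v)$, and likewise for $\hat E$. The result is $K(qv)+q^{r+2}K(v/q)=0$, where
\[
K(v)=\Big(v-\frac yq\Big)\Big(v-\frac qy\Big)E(v)-(v-qy)\Big(v-\frac1{qy}\Big)\hat E(v)\,.
\]
As $q>0$, this forces $K=0$.

Compare the roots of the two terms. If $y=-1$, then $\hat\lambda=\lambda$. Otherwise $qy=-q^{2\ell_i}$ for some $i$, and the $\hat\ell_j$ arise from the $\ell_j$ by replacing $\pm\ell_i$ with $\pm(\ell_i-1)$. The only integer in either set is $0$, so $\ell_i$ is not an integer. Then $\hat\lambda$ differs from $\lambda$ by one unit in one component. In both cases $y<0$.

It remains to exclude $\hat\lambda=\lambda$ with $\lambda_n=0$. In that case $E$ has simple zeros at $-q^{\pm1}$. Consider the next-to-leading order of $\cD g_{n+2}=0$ at large $z$, for finite $\xi$. The subleading coefficient of $g_{n+2}$ enters with the factor $E(-q)=0$, and what remains is $B(-1)=0$. But differentiating (\ref{gen}) at $v=y=-1$ gives
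\[
B(-1)=2(q^2-1)\,\frac{dE}{dv}(-q)\ne0\,,
\]
a contradiction. So $\hat\lambda$ is one of the weights in (\ref{branch}).

\emph{Distinct solutions have distinct limits.} Suppose that two sequences of distinct points of $\cX_\lambda$ have the same limit $\hat t_a$. They then have the same limit $y$, which is the negative root of (\ref{quad}), and by (\ref{inner}) the same limits $B_a$.

Use as coordinates $y$, the $B_a$, and the coefficients of $z^k$ in $-t_a/\xi^2$ for $|k|\le2N-2$. In these coordinates the equations are holomorphic in $1/\xi$. At $1/\xi=0$ they give the equations for $N-1$ sites, together with (\ref{inner}). The normalized difference of the two sequences thus converges to a nonzero solution of the linearized limiting equations. But $\delta\hat t_a=0$, because $\hat P$ is generic. Then (\ref{quad}) gives $(1+y^{-2})\delta y=0$, and (\ref{inner}) gives $\delta B_a=0$. This is a contradiction.

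We have shown that $k_N(\lambda)\le\sum_{\hat\lambda}k_{N-1}(\hat\lambda)$, with the sum as in (\ref{branch}). The lemma follows by induction.
\end{proof}

\subsection{The spectrum}

By Lemma \ref{fusion}, an eigenvalue on a multiplet of weight $\lambda$ gives a point of $\cX_\lambda$. Since $t_1$ determines the point, multiplets of different weights have different eigenvalues.

We claim that for generic $\theta_j$ the $\mu_N(\lambda)$ multiplets of weight $\lambda$ have distinct eigenvalues. As $\theta_N\to\infty$, the operator $-e^{-2\theta_N}t(u)$ tends to the transfer matrix of the first $N-1$ sites (Appendix A). Each multiplet of that shorter chain contributes at most one highest-weight vector of weight $\lambda$. By induction, the limiting operator separates these vectors. The relevant discriminant is thus not identically zero, which proves the claim.

Together with Lemma \ref{count}, this gives $k_N(\lambda)=\mu_N(\lambda)$. Every point above a generic $P$ is therefore an eigenvalue. Such points are dense in $\cX_\lambda$. Taking limits of normalized highest-weight eigenvectors, we see that every point above $P_0$ is an eigenvalue of the homogeneous chain.

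Finally, we show that the covering is not branched above $P_0$. By Appendix A, a similarity transformation that equals $1$ at $\theta=0$ makes $t(u)$ a holomorphic function of $P$ near $P_0$. The same then holds for all the $t_a$. Take a point above $P_0$, with normalized eigenvector $|\Lambda\rangle$. Since the coefficients of $t$ are real symmetric matrices, $\langle\Lambda|$ is a left eigenvector of all the $t_a$, with the same eigenvalues.

Differentiate the operator equations of Lemma \ref{fusion} in an arbitrary direction $\delta P$, and take the expectation value in this state. The result is that
\[
\big(\delta P,\ \langle\Lambda|\,\delta t_a\,|\Lambda\rangle\big)
\]
solves the linearized equations. The differential of $\cX_\lambda\to{\cal B}$ is therefore onto, and by Lemma \ref{smooth} it is invertible.

There are thus $\mu_N(\lambda)$ distinct points above $P_0$. They are distinct eigenvalues on the $\mu_N(\lambda)$-dimensional space of highest-weight vectors, so each occurs once. With Section 4.4, this proves the theorem. \qed

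\section{Checks}

The terms $l=0$, $0<l<n$, $l=n$, $n<l<2n$ and $l=2n$ of (\ref{Lambda}) are $4^N$ times the terms of Ref. \cite{AMN} that contain $A$, $B_l$, $B_n$, $\tilde B_{2n-l}$ and $C$, respectively. The factor $4^N$ comes from our normalization of $R$.

The case $n=1$ can be examined by hand for short chains. Write $f_1=Q$, $f_2=\varphi_{1/2}\,G$ and $c=q+q^{-1}$. By (\ref{jacobi}), Eq. (\ref{wr}) becomes
\begin{equation}
x^{[1/2]}Q^-G^+-x^{[-1/2]}Q^+G^-\doteq sP\bar Q\,,\qquad W(Q,f_3)\doteq P\,\bar G\,.\label{IK}
\end{equation}

For $N=1$ there is no singlet. With $Q=x-\alpha$, the first equation nevertheless has the solutions $\alpha^2=2-c$, which satisfy (\ref{bae}). The second equation requires in addition that $\alpha=2/(c+1)$. This is impossible for $c>2$, so both spurious solutions are rejected.

For $N=2$ there is one singlet. Comparing coefficients in (\ref{IK}) gives the single solution
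\[
Q=x^2-\frac{4x}{c+1}+c^2-4+\frac{4(c+3)}{(c+1)^2}\,,\qquad G=x^2-\frac{4x}{c+1}+c^3-4c+4\,.
\]
The two-site Hamiltonian is $\frac{d}{du}\log\Rc(u)$ at $u=0$. Its eigenvalue relative to the pseudovacuum is, by (\ref{Lambda}),
\[
(q-q^{-1})\,\frac{d\log Q}{dx}\Big|_{x=c}=\frac{(q-q^{-1})(c+1)}{(c+2)(c-1)}=\tanh3\eta\,.
\]
The spectral decomposition (\ref{spec}) gives the same value directly.

\section{Discussion}

The eigenvalue formula and the doubled Bethe Ansatz equations of Ref. \cite{AMN} hold for the entire spectrum. The degeneracies observed in Ref. \cite{ANW} hold for all $n$ and $N$. In addition, Eqs. (\ref{div}) and (\ref{wr}) decide which solutions are physical, including solutions with repeated or singular roots.

The theorem concerns the whole family $t(u)$, and it does not exclude accidental degeneracies of the Hamiltonian alone. It also does not construct the eigenvectors; the Bethe vectors of Ref. \cite{LSY} may need to be regularized at singular roots. We have not determined the finitely many exceptional complex values of $e^\eta$.

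It would be interesting to treat in the same way the $U_q(C_n)$-invariant boundary conditions \cite{ANW} and the other chains of Ref. \cite{NR}. For these, the boundary matrices and the fusion relations will modify Eqs. (\ref{F1})--(\ref{F3}).

\appendix

\section{Properties of the $R$ matrix}

We use the following known facts \cite{R,AMN}. The matrix $\Rc={\cal P}R$, where ${\cal P}$ is the permutation matrix, commutes with $U_q(B_n)$ and is real and symmetric for real $u$. Writing $\Rc_k$ for its action on the factors $k$ and $k+1$, we have

\medskip\noindent{\it the Yang--Baxter equation}
\[
\Rc_k(u-v)\,\Rc_{k+1}(u)\,\Rc_k(v)=\Rc_{k+1}(v)\,\Rc_k(u)\,\Rc_{k+1}(u-v)\,;
\]

\noindent{\it the spectral decomposition}
\begin{gather}
\Rc(u)=c_S(u)\,\Pi^S+c_A(u)\,\Pi^A+c_0(u)\,\Pi^0\,,\label{spec}\\
c_S(2u)=s^-x^{[-r/2]}\,,\qquad c_A(2u)=-s^+x^{[-r/2]}\,,\qquad c_0(2u)=s^-x^{[r/2]}\,,\notag
\end{gather}
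where the projectors are onto the symmetric traceless, antisymmetric and singlet parts of $V\otimes V$;

\medskip\noindent{\it crossing symmetry}, which we write as
\begin{equation}
\Rc_k(-\rho-u)\,\cup_{k+1}=\Rc_{k+1}(u)\,\cup_k\,,\qquad
\cap_{k+1}\,\Rc_k(-\rho-u)=\cap_k\,\Rc_{k+1}(u)\,.\label{cross}
\end{equation}
Here $\cup_k$ inserts the singlet vector, with squared norm $\tr M$, in the positions $k$ and $k+1$, and $\cap_k$ is its transpose. One has $\cap_k\cup_{k+1}=1$. If $O$ acts on the first $k$ factors, then $\cap_k\,O\,\cup_k$ is the weighted partial trace $\Tr_kO=\tr_kM_kO$.

Eq. (\ref{spec}) shows that $\Rc(0)$ is a scalar, that $\Rc(4\eta)\doteq\Pi^A$ and $\Rc(-\rho)\doteq\Pi^0$, and that $\Rc(u)\Rc(-u)$ is the scalar $\zeta(u)=c_S(u)c_S(-u)$. From (\ref{cross}) we obtain
\begin{gather}
\Tr_{k+1}\Rc_k(u)=\cap_k\,\Rc_{k+1}(u)\,\cup_k=c_0(-\rho-u)\,,\label{tr1}\\
\Tr_{k+1}\big[\Rc_k(-u-2\rho)\,O\,\Rc_k(u)\big]=\zeta(u+\rho)\,\Tr_kO\,.\label{tr2}
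\end{gather}
The function $\gamma$ of Section 4.1 enters through the identities
\begin{equation}
\frac{c_0(-\rho-2u)}{c_A(2u)}=-\gamma\,,\qquad
\kappa(z)=\frac{c_A(2u)\,c_A(-2u-2\rho)}{\zeta(2u+\rho)}=\frac{\gamma^-}{\gamma}\,.\label{kappa}
\end{equation}

We write the transfer matrix in braid form, as in Ref. \cite{IKT}. Put
\[
X_k(u)=\Rc_{k+N-1}(u-\theta_N)\cdots\Rc_k(u-\theta_1)\,,\qquad
\hat X_k(u)=\Rc_k(u+\theta_1)\cdots\Rc_{k+N-1}(u+\theta_N)\,.
\]
Then $t=\Tr_{N+1}X_1\hat X_1$, and the Yang--Baxter equation gives
\begin{equation}
\hat X_k(v)\,\Rc_{k+N}(u+v)\,X_k(u)=X_{k+1}(u)\,\Rc_k(u+v)\,\hat X_{k+1}(v)\,.\label{exch}
\end{equation}
We need three consequences.

\medskip\noindent{\it Crossing of $t$.} By (\ref{cross}), $t(-\rho-u)=\cap_1\hat X_2(u)X_2(u)\cup_1$. Take (\ref{exch}) with $k=2$ and $v=u$, and close both outer strands by (\ref{tr1}). This gives $t(-\rho-u)=t(u)$.

\medskip\noindent{\it The limit $\theta_N\to\infty$.} In this limit the outermost factors $\Rc_N(u\mp\theta_N)$ of $X_1\hat X_1$ are inverse to each other, up to the factor $-e^{2\theta_N}$. The limit $u\to\infty$ of (\ref{tr2}) then shows that $-e^{-2\theta_N}t(u)$ tends to the transfer matrix of the first $N-1$ sites.

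\medskip\noindent{\it Dependence on $P$.} Exchanging $\theta_j$ and $\theta_{j+1}$ conjugates $X_1\hat X_1$ by $\Rc_j(\theta_j-\theta_{j+1})/c_S(\theta_j-\theta_{j+1})$. The substitution $\theta_1\to-\theta_1$ leaves it unchanged, since $[\Rc(u),\Rc(v)]=0$. This commutativity, unitarity and the Yang--Baxter equation supply the defining relations of the group of signed permutations. For each element $\sigma$ of that group we thus have a matrix $G_\sigma(\theta)$, holomorphic near $\theta=0$, with
\[
t(u;\sigma\theta)=G_\sigma\,t(u;\theta)\,G_\sigma^{-1}\,,\qquad
G_{\sigma'\sigma}(\theta)=G_{\sigma'}(\sigma\theta)\,G_\sigma(\theta)\,,\qquad G_\sigma(0)=1\,.
\]
The average $G$ of the $G_\sigma$ is invertible near $\theta=0$, and $G(\sigma\theta)G_\sigma(\theta)=G(\theta)$. Hence $G\,t\,G^{-1}$ is invariant under signed permutations. It is therefore a holomorphic function of the coefficients of $P$ near $P_0$.

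\section{Fused transfer matrices}

Here we prove Lemma \ref{fusion} by the fusion procedure for open chains \cite{fusion}. We take the $\theta_j$ to be generic until the last step.

\medskip\noindent{\it Antisymmetrizers.} Let $V_a\subset V^{\otimes a}$ be the intersection of the images of $\Pi^A_1,\dots,\Pi^A_{a-1}$, and let $A_a$ be the orthogonal projector onto it. Since $\Rc(4\eta)\doteq\Pi^A$, the Yang--Baxter equation shows that
\[
Z_a(v)=\Rc_1(v)\,\Rc_2(v+4\eta)\cdots\Rc_a(v+4(a-1)\eta)
\]
maps $V_a\otimes V$ into $V\otimes V_a$. Its mirror image $\hat Z_a(v)=\Rc_a(v)\cdots\Rc_1(v+4(a-1)\eta)$ maps $V\otimes V_a$ into $V_a\otimes V$. For $v=4\eta$ both images lie in $V_{a+1}$. It follows that $A_{a+1}=A_a\Rc_a(4a\eta)A_a/c_A(4a\eta)$, and so
\begin{equation}
\Tr_{a+1}A_{a+1}=-\gamma(q^a)\,A_a\,.\label{trA}
\end{equation}
The weighted trace of $A_a$ is thus $\chi_a$. Since $\chi_{r+1}=0$ and $M$ is positive, $V_{r+1}=0$.

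We also note that
\begin{equation}
\begin{aligned}
Z_{a+1}(0)\ &\text{maps}\ V\otimes V_a\otimes V\ \text{into}\ V\otimes V_{a+1}\,,\\
Z_{a+1}(-\rho-4a\eta)\ &\text{maps}\ V_a\otimes V\otimes V\ \text{into}\ V\otimes V_{a+1}\,.
\end{aligned}\label{image}
\end{equation}
For the second statement, (\ref{cross}) shows that the operator is proportional to $\Rc_{a+1}(4\eta)\cdots\Rc_2(4a\eta)\cup_1\cap_{a+1}$.

\medskip\noindent{\it Definition of $t_a$.} With $u_i=u+2(a+1-2i)\eta$, put
\[
Y_a(u)=X_1(u_a)\cdots X_a(u_1)\ \hat X_a(u_a)\cdots\hat X_1(u_1)\,.
\]
Regrouped by sites, this is a product of the factors $Z_a(u_a-\theta_j)$ and $\hat Z_a(u_a+\theta_j)$. It therefore preserves $V^{\otimes N}\otimes V_a$.

The product $\Rc_1(v)\Rc_2(v+4\eta)\Pi_1^A$ vanishes at $v=-4\eta$ because $c_A(-4\eta)=0$. By (\ref{cross}) it also vanishes at $v=-\rho$. The same holds for its mirror image. Hence $Y_aA_a$ is divisible by
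\[
\cN_a=\prod_{i<a}P(e^{u_i})\ \prod_{i>1}\bar P(q^{-r}e^{u_i})\,.
\]
For $a\ge1$ we define $t_a=\cN_a^{-1}\Tr(Y_aA_a)$, where the trace is over the $a$ auxiliary spaces, and we put $t_0=P^+\bar P^{[-r-1]}$. These are Laurent polynomials in $z$ of degree at most $2N$, holomorphic in the $\theta_j$. We have $t_1=t$, $t_{r+1}=0$, and
\begin{equation}
\cN_{a+b}=\cN_a^{[b]}\,\cN_b^{[-a]}\,t_0^{[b-a]}\,.\label{norm}
\end{equation}

Split $a+b$ auxiliary spaces into the first $a$ and the last $b$. Let $S$ be the product of the matrices $\Rc(u_i+u_j)$, $i\le a<j$, that exchanges the two groups. It is a product of factors $Z_a$, or equally of factors $\hat Z_b$, and so maps $V_a\otimes V_b$ into $V_b\otimes V_a$. By (\ref{exch}), the operator
\[
\Omega=Y_b(u-2a\eta)\,S\,Y_a(u+2b\eta)
\]
equals $Y_{a+b}(u)$ with $S$ inserted between the $X$'s and the $\hat X$'s. In particular,
\begin{equation}
\Omega\,A_{a+b}=\prod_{i\le a<j}c_A(u_i+u_j)\ Y_{a+b}(u)\,A_{a+b}\,.\label{split}
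\end{equation}
This expresses every $Y_aA_a$ through $Y_1$. All the $t_a$ therefore transform in the same way as $t$ under signed permutations of the $\theta_j$.

\medskip\noindent{\it Special values.} At $u=0$ and $u=i\pi$, unitarity shows that $Y_b(u)$ is the scalar $\prod_{i,j}\zeta(u_i-\theta_j)$, which equals $\cN_b\,t_0^{[b]}$ there. This gives (\ref{F2}) when one index is $0$.

Next take $z=\pm q^a$ in (\ref{split}), so that the factor $Y_b$ is this scalar, and multiply by $A_{a+b}$ on the left. The nonzero factors $c_A$ cancel. Taking the trace with (\ref{trA}) and (\ref{norm}) gives $\chi_a\,t_{a+b}(\pm q^a)=\chi_{a+b}\,t_a(\pm q^{a+b})$. This proves (\ref{F2}).

\medskip\noindent{\it Products.} Let $a=1$ or $b=1$. Let $S'$ be the product $S$ in reverse order, with the arguments $-u_i-u_j-2\rho$. It maps $V_b\otimes V_a$ into $V_a\otimes V_b$. Repeated use of (\ref{tr2}) gives
\[
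(\cN_bt_b)^{[-a]}\,(\cN_at_a)^{[b]}\prod_{i\le a<j}\zeta(u_i+u_j+\rho)=\Tr_{V_a\otimes V_b}S'\,\Omega\,.
\]
Suppose that $b=1$ and $u_{a+1}=\theta_N$, or that $a=1$ and $u_1=\theta_N-\rho$. By (\ref{image}), applied at site $N$, the image of $\Omega$ lies in $V^{\otimes N}\otimes V_{a+b}$. The trace can then be restricted to $V_{a+b}$ and evaluated by (\ref{split}) and (\ref{kappa}).

In the first case we find, at $z=e^{\theta_N}$,
\begin{equation}
t_1\,t_a^{[a+1]}=\frac{\gamma}{\gamma^{[a]}}\,t_0^+\,t_{a+1}^{[a]}\,.\label{prod}
\end{equation}
Since $t_0$ and $\kappa$ are crossing symmetric, the second case gives the same relation at $z=e^{-\theta_N}$ for the functions $t_a(-q^r/z)$, with the factors on the left reversed. Signed permutations extend both relations to all zeros of $P$.

Suppose inductively that $t_a$ is crossing symmetric and is a polynomial in the coefficients of $t$. Then $t_{a+1}(z)-t_{a+1}(-q^r/z)$ vanishes at the zeros of $P^{[-a]}$ and at their crossing images. It is therefore a constant operator times $P^{[-a]}\bar P^{[a-r]}$. The difference is odd under crossing and this product is even, so the difference vanishes. Eq. (\ref{prod}), crossing and the scalar $t_{a+1}(1)$ now give $4N+1$ values of $t_{a+1}$, which completes the induction.

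\medskip\noindent{\it Duality.} By (\ref{tr1}), $t(\pm\theta_N)$ equals $c_S(0)\,c_0(-\rho\mp2\theta_N)$ times the operator $Y_1(\pm\theta_N)$ of the first $N-1$ sites, with site $N$ as its auxiliary space. Unitarity then shows that $t_1$ is invertible at the zeros of $P$, and that $h=-\gamma\,t_0^+/t_1$ satisfies $h(z)h(1/z)=1$ there. Eq. (\ref{prod}) is the first line of (\ref{F3}) modulo $P$.

For $a=r$, Eq. (\ref{prod}) gives $t_r^{[r+1]}\equiv0\pmod P$. With crossing and (\ref{F2}), this implies $t_r(z)=t_0(-z)$.

Now replace $z$ by $1/z$ and $a$ by $r-1-a$ in the first line of (\ref{F3}). Using crossing, we find that the functions $t_{r-a}(-z)$ obey the same recursion as the $t_a(z)$. They also have the same first member and, by (\ref{F2}), the same values at $z=1$. Hence $t_{r-a}(-z)=t_a(z)$.

This gives (\ref{F1}) and the second line of (\ref{F3}). At $z=\pm1$, Eq. (\ref{F3}) follows from (\ref{F2}). With $h$ and $h'$ eliminated, all these relations extend by continuity to every $P\in{\cal B}$. The interpolation described in Section 4.1 then expresses the $t_a$ through $t$.

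\medskip\noindent{\it Asymptotics.} We argue as in Ref. \cite{AMN}. For large $u$, $\hat T$ becomes triangular, with lowering operators off the diagonal, and $T$ becomes its transpose. Between lowest-weight vectors of weight $-\lambda$, only the diagonal entries contribute. Therefore $e_a$ is the trace over $V_a$ of ${\rm diag}(q^{2\ell_1},\dots,q^{2\ell_r})^{\otimes a}$.

The projector $A_a$ is continuous in $\eta$ and tends to the ordinary antisymmetrizer as $\eta\to0$. So $V_a$ has the weights of the $a$-th exterior power, and $e_a$ is the $a$-th elementary symmetric function of the $q^{2\ell_i}$. This completes the proof of Lemma \ref{fusion}.

\begin{thebibliography}{99}

\bibitem{R} A.G. Izergin and V.E. Korepin, Commun. Math. Phys. 79 (1981) 303; V.V. Bazhanov, Phys. Lett. B159 (1985) 321; M. Jimbo, Commun. Math. Phys. 102 (1986) 537.

\bibitem{sklyanin} E.K. Sklyanin, J. Phys. A21 (1988) 2375.

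\bibitem{MN} L. Mezincescu and R.I. Nepomechie, Int. J. Mod. Phys. A6 (1991) 5231; Mod. Phys. Lett. A6 (1991) 2497; Nucl. Phys. B372 (1992) 597.

\bibitem{AMN} S. Artz, L. Mezincescu and R.I. Nepomechie, ``Spectrum of transfer matrix for $U_q(B_n)$-invariant $A^{(2)}_{2n}$ open spin chain,'' Int. J. Mod. Phys. A10 (1995) 1937.

\bibitem{fan} H. Fan, Nucl. Phys. B488 (1997) 409.

\bibitem{LSY} G.-L. Li, K.-J. Shi and R.-H. Yue, ``The algebraic Bethe ansatz for open $A_{2n}^{(2)}$ vertex model,'' hep-th/0505001.

\bibitem{hao} K. Hao, J. Cao, G.-L. Li, W.-L. Yang, K. Shi and Y. Wang, JHEP 06 (2014) 128, arXiv:1403.7915.

\bibitem{NR} R.I. Nepomechie and A.L. Retore, ``The spectrum of quantum-group-invariant transfer matrices,'' arXiv:1810.09048.

\bibitem{ANW} I. Ahmed, R.I. Nepomechie and C. Wang, ``Quantum group symmetries and completeness for $A_{2n}^{(2)}$ open spin chains,'' arXiv:1702.01482.

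\bibitem{FH} E. Frenkel and D. Hernandez, ``Baxter's relations and spectra of quantum integrable models,'' arXiv:1308.3444.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, arXiv:0706.0688 and arXiv:1303.1578.

\bibitem{CLV} D. Chernyak, S. Leurent and D. Volin, ``Completeness of Wronskian Bethe equations for rational $gl_{m|n}$ spin chains,'' Commun. Math. Phys. 391 (2022) 969.

\bibitem{BGJN} Z. Bajnok, E. Granet, J.L. Jacobsen and R.I. Nepomechie, ``On generalized $Q$-systems,'' arXiv:1910.07805.

\bibitem{maillet} J.M. Maillet and G. Niccoli, J. Math. Phys. 59 (2018) 091417.

\bibitem{KLWZ} I. Krichever, O. Lipan, P. Wiegmann and A. Zabrodin, Commun. Math. Phys. 188 (1997) 267.

\bibitem{tsuboi} Z. Tsuboi, J. Phys. A35 (2002) 4363.

\bibitem{ILR} M.E.H. Ismail, S.S. Lin and S.S. Roan, math-ph/0407033.

\bibitem{VY} A. Varchenko and C.A.S. Young, ``Populations of solutions to cyclotomic Bethe equations,'' arXiv:1505.07582.

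\bibitem{KP} I.M. Krichever and D.H. Phong, J. Diff. Geom. 45 (1997) 349.

\bibitem{IKT} A.P. Isaev, A.N. Kirillov and V.O. Tarasov, arXiv:1510.05374.

\bibitem{fusion} L. Mezincescu and R.I. Nepomechie, J. Phys. A25 (1992) 2533.

\end{thebibliography}

\end{document}
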